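\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\eps}{\epsilon}

\newtheorem{prop}{\rm PROPOSITION}[section]
\newtheorem{dfn}[prop]{\rm DEFINITION}
\newtheorem{rem}[prop]{\rm REMARK}

\title{A FINITENESS THEOREM FOR SUBGROUPS OF THE MAPPING CLASS GROUP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be large. We show that the mapping class group of genus $g$ has a
subgroup $\Gamma_0$ of finite index with the following property. For every
subgroup $H$ of finite index, either the moduli space of trigonal curves with
level $H$ structure is of general type, or $H\supseteq[\Gamma_0,\Gamma_0]$.
No congruence condition is imposed on $H$.
\end{abstract}

\section{Introduction}

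Let $\Sigma$ be a closed oriented surface of genus $g\geq5$ and let $\Gamma$ be
its mapping class group. It acts on the Teichm\"uller space ${\cal T}$ with
quotient $M_g$. A subgroup $H$ of finite index defines a finite covering
${\cal T}/H$ of $M_g$, the moduli space of curves with level $H$ structure.
We denote by $X_H\subset{\cal T}/H$ the locus of trigonal curves. It has
dimension $2g+1$. It is irreducible, because every mapping class is the lift of
a homeomorphism of the sphere under a simple triple covering \cite{Hilden,BE}.
The variety $X_\Gamma$ is rational \cite{Ma1}.

Thompson \cite{Thompson} bounded the congruence quotients of the upper half
plane of given genus. Borisov \cite{Borisov} proved that all but finitely many
subgroups of finite index in ${\rm Sp}(4,\ZZ)$ give Siegel threefolds of
general type. There are later results in this direction for orthogonal modular
varieties \cite{Ma2} and for principal congruence coverings of varieties that
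carry a variation of Hodge structure \cite{Brunebarbe}. All of them concern
congruence subgroups of linear groups. Borisov's proof, for example, starts from
the congruence subgroup property and proceeds by calculations in
${\rm Sp}(4,\ZZ/n\ZZ)$.

We address the same problem for arbitrary subgroups of finite index in $\Gamma$,
for which no such description is available. For $g\geq24$ the variety $M_g$ is
itself of general type \cite{HM,EH}, so in large genus the question must be
asked on a subvariety. The trigonal locus is the natural choice, since it is
rational and its monodromy is all of $\Gamma$. Our main result is the following,
see Proposition \ref{final}.

\medskip
{\bf Finiteness Theorem.} For every sufficiently large $g$ there is a normal
subgroup $\Gamma_0\subseteq\Gamma$ of finite index such that $X_H$ is of
general type for every subgroup $H$ of finite index that does not contain
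$[\Gamma_0,\Gamma_0]$.
\medskip

So the exceptional varieties $X_H$ are finite in number up to abelian coverings.
Only finitely many of them have a monodromy group over $X_\Gamma$ with no
nontrivial abelian normal subgroup, and only finitely many come from subgroups
of ${\rm Sp}(2g,\ZZ)$.

We have not been able to remove the abelian coverings from the statement. They
disappear, and the number of exceptional $H$ is finite, if the single group
$\Gamma_0$ has finite abelianization. This is a case of Ivanov's conjecture, on
which see \cite{Holden}. A determination of the virtual first Betti numbers of
mapping class groups has been announced in \cite{Yang}. We have not seen that
preprint, and nothing below depends on it.

The theorem rests on a statement about $\Gamma$ alone. Let $\eps(H)$ be the
proportion of points of $\Gamma/H$ fixed by a nonseparating Dehn twist.
Equivalently, it is the proportion of such twists that lie in $H$.

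\medskip
{\bf Twist Theorem.} There is an absolute constant $\eta>0$ such that for every
sufficiently large $g$, all subgroups $H$ of finite index with
$\eps(H)\geq e^{-\eta g}$ contain the commutator subgroup of one normal subgroup
$\Gamma_0\subseteq\Gamma$ of finite index.
\medskip

This is the counterpart of Borisov's bound on the index of a subgroup that
contains many transvections. It is optimal up to the value of $\eta$, because it
fails with $4^{-g}$ in place of $e^{-\eta g}$, see Remark \ref{sharp}. Earlier
results on groups generated by many twists, such as \cite{Salter}, start from
an explicit configuration of curves. Here only their density is given.

Here is an outline of the proof. Averages over suitable families of arcs turn
out to be invariant up to an error that is exponentially small in $g$. It
follows that if $\eps(H)$ is not too small, then $H$ contains a subgroup of
bounded index in the group that pushes one end of some handle around $\Sigma$.
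This subgroup and four Dehn twists generate a group $N\subseteq H$ from a finite
list. We show that $N$ is normal in a subgroup of finite index, with virtually
abelian quotient. If $\eps(H)$ is small, we construct pluricanonical forms on
$X_H$ by counting vanishing conditions, as in \cite{Tai,Borisov}. The canonical
class of the underlying Hurwitz space was studied by Farkas and Mullane
\cite{FMu}.

Section 2 collects facts about surfaces. Sections 3 and 4 prove the Twist
Theorem and contain the main new ideas. Section 5 treats the singularities of
$X_H$, and Section 6 completes the proof. Implied constants are absolute, and
$\eta$ is a positive absolute constant that may decrease from one statement to
the next.

\section{Arcs, braids and pushes}

Surfaces are compact, connected and oriented. The group $\Mod(Y)$ fixes
$\partial Y$ pointwise. If $Y$ is a subsurface, the same symbol denotes the image
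of this group. We write $Y-\alpha$ for $Y$ cut along $\alpha$, and $T_a$ for the
twist about $a$. Two curves, or a curve and an arc, are {\em dual} if they cross
exactly once. For the change of coordinates principle, the Birman exact sequence
and the Humphries generators see \cite{FM}.

Let $Z$ be the rectangle $[0,n]\times[0,1]$ with a handle attached inside each
of its $n$ unit squares, and let $p,q$ be its lower corners. An {\em arc of} $Z$
is an isotopy class of simple paths from $p$ to $q$. The group $\Mod(Z)$ is
transitive on nonseparating arcs. In each square fix a nonseparating path
between its lower corners. For $I\subseteq\{1,\dots,n\}$ let $\mu_I$ be the arc
that follows these paths in the squares of $I$ and the lower side elsewhere.
Thus $\mu_\emptyset$ is the lower side, and all other $\mu_I$ are nonseparating.
For an interval $J$ of indices let $Z_J$ be the union of its squares. We write
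$I<L$ if every element of $I$ is less than every element of $L$.

\begin{prop}\label{pairs}
The pairs $(\mu_{I\cup L},\mu_{I'\cup L})$, where $I,I',L$ are disjoint nonempty
sets with $I<I'\cup L$, lie in a single orbit of $\Mod(Z)$.
\end{prop}

{\em Proof.} Draw the first arc above the second up to the last square of $I$,
let them cross, and draw it below the second from there on. A regular
neighborhood of the two arcs and $\partial Z$ does not depend on $I,I',L$. It
has four inner boundary circles: top, bottom, left and right. In its complement,
a handle of $I$ joins the top circle to the left one, a handle of $I'$ joins it
to the right one, and a handle of $L$ joins it to the bottom one. So the
complement is connected, and the change of coordinates principle applies.
\hfill$\Box$

\begin{dfn}\label{fan}
{\rm Paths $\alpha_1,\dots,\alpha_r$ between two points of a surface form a
{\em fan} if their interiors are disjoint and they appear in this
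counterclockwise cyclic order at both ends. If the ends are on the boundary, we
require that the linear orders agree.}
\end{dfn}

A boundary segment between the two ends can always be added to a fan, keeping
the cyclic orders equal. A regular neighborhood of a fan is the double covering
of a disc branched at $r$ points on a circle, and $\alpha_i$ is the preimage of
the $i$-th radius. The half twist along the chord $ij$ lifts to the twist about
$\alpha_i\cup\alpha_j$. Hence the twists that correspond to a spanning tree of
noncrossing chords generate the lifts of all braids. Taking $r=5$, we see that a
surface of genus two with one boundary circle has a fan of five nonseparating
arcs.

Let $e$ be a boundary circle of a surface $Y'$ of genus at least two. The kernel
$P$ of the map on $\Mod(Y')$ induced by capping $e$ with a disc is the
fundamental group of the unit tangent bundle of the capped surface. Its elements
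push $e$ along framed loops. If $\tau$ is an arc from $e$ to another boundary
circle, then capping is an isomorphism on $\Mod(Y'-\tau)$, so
\begin{equation}\label{split}
\Mod(Y')=P\rtimes\Mod(Y'-\tau).
\end{equation}

Now let $c\subset Y$ be a nonseparating curve with a chosen side. The surface
$Y-c$ has two new boundary circles, $e$ on the chosen side and $e'$ on the other.
We denote by $P_c(Y)\subset\Mod(Y)$ the image of the group of pushes of $e$. It
is finitely generated and contains $T_c$. By (\ref{split}) it acts transitively
on the curves dual to $c$.

Let $\Pi$ be the fundamental group of the unit tangent bundle of $Z$, based over
$p$, and let $\zeta$ be the class of the fiber. For an arc $\mu$ of $Z$, tangent
to the lower side at its ends, let $w_\mu\in\Pi$ be the tangent lift of $\mu$
followed by the inverse of the tangent lift of $\mu_\emptyset$. It depends
equivariantly on $\mu$. The elements $w_I=w_{\mu_I}$ satisfy
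$w_{I\cup L}=w_Iw_L$ for $I<L$.

If $Z\subset Y-c$, then a path outside $Z$ from $e$ to $p$ defines a homomorphism
$$\iota:\Pi\to P_c(Y).$$
It is $\Mod(Z)$-equivariant, $\iota(\zeta)=T_c^{\pm1}$, and another choice of the
path changes $\iota$ by a conjugation in $P_c(Y)$. Suppose that $a$ is dual to
$c$, that $a\cap Z=\mu_\emptyset$, and that the path runs along $a$. Let $a_\mu$
be the curve $a$ with $\mu_\emptyset$ replaced by $\mu$. Pulling $e$ along $a$
past $Z$ and then back along $a_\mu$, we get
\begin{equation}\label{detour}
a_\mu=\iota(w_\mu)^{\pm1}a,
\end{equation}
where the sign does not depend on $\mu$.

\begin{prop}\label{generators}
For $n\geq2$ the group $\Pi$ is generated by $O(n)$ elements $w_\mu$, where each
$\mu$ is a nonseparating arc that leaves the lower side only in two adjacent
squares.
\end{prop}

{\em Proof.} It suffices to show that for $n=2$ the subgroup $\Pi'$ generated by
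all nonseparating $w_\mu$ equals $\Pi$. It is $\Mod(Z)$-invariant and maps onto
$\pi_1(Z)$. So it is normal, and $\Pi/\Pi'$ is a cyclic group generated by
$\zeta$, on which $\Mod(Z)$ acts trivially. For an oriented curve $x$ let
$\phi(x)\in\Pi/\Pi'$ be the class of its tangent lift. This is a winding number
function in the sense of \cite{HJ}. For dual curves one has
$\phi(T_xy)=\phi(y)\pm\phi(x)$, so invariance forces $\phi$ to vanish on
nonseparating curves. Three such curves bound a pair of pants, and the sum of
their values is $\pm\zeta$. Hence $\zeta\in\Pi'$. \hfill$\Box$

\section{Averages over arcs}

Let $\Mod(Z)$ act unitarily on a Hilbert space. Suppose that each arc $\mu$ of
$Z$ is assigned a vector $f(\mu)$ of norm at most one, with
$f(\gamma\mu)=\gamma f(\mu)$. We write $f(I)$ for $f(\mu_I)$. If $I$ is a random
set, $f(I)$ denotes the expectation. Random sets in disjoint intervals are taken
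to be independent.

\begin{prop}\label{average}
For every interval $J$ of length $l\geq2$ there is a random nonempty subset
$S_J\subseteq J$, whose law does not depend on $f$, such that
$$\|f(A\cup S_J\cup L)-f(S_J)\|=O(e^{-\eta l})$$
for all sets $A<J<L$, empty or not. In particular,
$\|f(S_J)-f(S_{J'})\|=O(e^{-\eta l})$ for disjoint intervals $J,J'$ of length at
least $l$.
\end{prop}

{\em Proof.} In the right half of $J$ choose $k=l/256-O(1)$ consecutive
intervals of length $128$ that avoid $\max J$. Let $s_1,\dots,s_k$ be
independent, with $s_i$ uniform on the second half of the $i$-th interval. Fix a
set $A$ to the left of these intervals and put $A_i=A\cup\{s_1,\dots,s_i\}$. Let
$d_i$ be the diameter of the set of vectors $f(A_i\cup L)$, where $L$ runs over
the nonempty sets to the right of the $i$-th interval. For $i=0$ the sets $L$
may begin in the first interval. Then $d_0\leq2$, and we claim that
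$d_{i+1}\leq d_i/2$.

Let $L\subseteq L'$ be nonempty sets to the right of the $(i+1)$-th interval.
Consider the $64$ vectors $f(A_i\cup\{s\}\cup L)$ with $s$ in the first half of
that interval, and the $64$ vectors $f(A_i\cup\{s\}\cup L')$ with $s$ in its
second half. Apply Proposition \ref{pairs} to the part of $Z$ that begins with
this interval. It shows that these $128$ vectors are equidistant. They form a
regular simplex of side at most $d_i$, so the barycenters of the two groups are
at distance at most $d_i/8$. The first barycenter does not depend on $L'$, and
the second is $f(A_{i+1}\cup L')$. Comparing with the case $L'=L$, we get
$$\|f(A_{i+1}\cup L')-f(A_{i+1}\cup L)\|\leq d_i/4.$$
Any two sets are contained in their union, so the claim follows.

Put $S^+=\{s_1,\dots,s_k,\max J\}$. Then
$\|f(A\cup S^+\cup L)-f(A\cup S^+)\|\leq2^{1-k}$ for all $L>J$. The mirror
construction in the left half of $J$ gives a random set $S^-$, and we take
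$S_J=S^-\cup S^+$. For the last assertion compare both vectors with
$f(S_J\cup S_{J'})$. \hfill$\Box$

\medskip
The {\em density} of a subset of a finite set is its normalized cardinality.

\begin{prop}\label{recurrence}
Let $\Mod(Z)$ act on a finite set $\Omega$. Let $U_\mu\subseteq\Omega$ be subsets
with $U_{\gamma\mu}=\gamma U_\mu$, of density $\delta$ for nonseparating $\mu$.
Then there is a fan of nonseparating arcs $\beta_1,\dots,\beta_5$ of $Z$ such
that $\bigcap_sU_{\beta_s}$ has density at least $\delta^5-O(e^{-\eta n})$.
\end{prop}

{\em Proof.} Let $f(\mu)\in L^2(\Omega)$ be the indicator function of $U_\mu$.
Divide $\{3,\dots,n\}$ into five nearly equal intervals $J_s$. Let $R_s$ be
$Z_{J_s}$ with a collar removed, and join it to the lower side by a vertical
segment $\tau_s$. The surface $Z^\flat=Z\setminus\bigcup R_s$ has genus two and
does not depend on $n$.

Put $t=f(S_{J_1})$. An element of $\Mod(Z^\flat)$ that fixes some $\tau_s$ fixes
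$f(S_{J_s})$, so it moves $t$ by $O(e^{-\eta n})$. Such elements generate
$\Mod(Z^\flat)$. Indeed, by (\ref{split}) we only need the pushes of
$\partial R_1$, and each standard generator of that group misses $\tau_2$ or
$\tau_3$. So any fixed element of $\Mod(Z^\flat)$ moves $t$ by $O(e^{-\eta n})$.

Take a fan $\alpha_1,\dots,\alpha_5$ in a surface of genus two. Make a small hole
to the left of each $\alpha_s$ and join it to $\alpha_s$ by a short segment
$\tau_s'$. Identify the result with $Z^\flat$. There are fixed elements
$\gamma_s\in\Mod(Z^\flat)$ that take $(\mu_{\{1\}},\tau_s)$ to
$(\alpha_s,\tau_s')$. For any sets $I_s\subseteq J_s$ the arcs
$\beta_s=\gamma_s\mu_{\{1\}\cup I_s}$ form a fan. If $I_s=S_{J_s}$, the expected
density of $\bigcap U_{\beta_s}$ is
$$\int_\Omega\prod_s\gamma_sf(\{1\}\cup S_{J_s})=\int_\Omega t^5+O(e^{-\eta n}),$$
since each factor takes values in $[0,1]$ and is within $O(e^{-\eta n})$ of $t$.
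Finally, $\int t^5\geq(\int t)^5=\delta^5$. \hfill$\Box$

\medskip
The next statement is related to the equidistribution results of Dunfield and
Thurston \cite{DT} for a fixed finite quotient of a surface group of growing
genus. We need an error term that does not depend on the action.

\begin{prop}\label{equi}
Let $\Pi\rtimes\Mod(Z)$ act on a finite set $\Omega$, and let $J$ be an interval
of length $[n/10]$. Let $\varphi_x(y)$ be the probability that $w_{S_J}x=y$. Then
$$\frac1{|\Omega|}\sum_{x\in\Omega}\ \max_{y\in\Pi x}
\Big|\varphi_x(y)-\frac1{|\Pi x|}\Big|=O(e^{-\eta n}).$$
\end{prop}

{\em Proof.} Give the operators on $\ell^2(\Omega)$ the norm
$\|F\|^2=|\Omega|^{-1}\sum_x\|F\delta_x\|^2$, and let $\Mod(Z)$ act on them by
conjugation. Apply Proposition \ref{average} to $f(\mu)=w_\mu$. Let $J^-$ and
$J^+$ be the first and the last interval of length $[n/10]$. Put $t=f(S_J)$ and
$t^\pm=f(S_{J^\pm})$. These three operators agree up to $O(e^{-\eta n})$, and
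$\|w_{\{i\}}t^+-t^+\|=O(e^{-\eta n})$ for $i=[n/2]$.

Each arc of Proposition \ref{generators} has the form $\gamma\mu_{\{i\}}$, with
$\gamma$ supported outside $Z_{J^-}$ or outside $Z_{J^+}$. Such a $\gamma$ fixes
$t^-$ or $t^+$. So $\|wt-t\|=O(e^{-\eta n})$ for each of these $O(n)$ generators
$w$. Since $t\delta_x=\varphi_x$, the function
${\cal E}(x)=\max_w\|w\varphi_x-\varphi_x\|$ has mean $O(e^{-\eta n})$.

The function $\varphi_x$ is a probability distribution on the connected Schreier
graph of $\Pi x$, and it changes by at most ${\cal E}(x)$ along an edge. Let $k$
be a positive integer. If $|\Pi x|\leq k$, then $\varphi_x$ is within
$k{\cal E}(x)$ of its mean value $1/|\Pi x|$. If $|\Pi x|>k$, then every $y$ lies
in a connected set of $k$ vertices, so $\varphi_x(y)\leq1/k+k{\cal E}(x)$. In
both cases the maximum in the statement is at most $1/k+k{\cal E}(x)$. It
remains to take $k$ of size $e^{\eta n/2}$. \hfill$\Box$

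\section{Subgroups that contain many Dehn twists}

Let $W$ be a surface of genus two with one boundary circle. Take a fan of five
arcs $\alpha_1,\dots,\alpha_5$ in it, and add a boundary segment $\alpha_6$. Put
$a_i=\alpha_i\cup\alpha_{i+1}$ for $i\leq4$ and $c=\alpha_5\cup\alpha_6$, pushed
into the interior. Then $W$ is a regular neighborhood of the chain
$a_1,\dots,a_4$. The curve $c$ is dual to $a_4$ and disjoint from $a_1,a_2,a_3$.
So it is a boundary curve of a neighborhood of $a_1\cup a_2\cup a_3$, and it
bounds a pair of pants together with $a_1$ and $a_3$. We choose the side of $c$
that faces this pair of pants.

\begin{dfn}
{\rm A {\em block} of index at most $m$ in a surface $Y$ is a copy of $W$ in $Y$
together with a subgroup $K\subseteq P_c(Y)$ of index at most $m$. We denote by
$N(W,K)$ the group generated by $K$ and $T_{a_1},\dots,T_{a_4}$.}
\end{dfn}

The group $N(W,K)$ contains the twists about all curves of the orbit $Ka_4$. It
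does not change if the block is moved by one of its elements.

A subsurface with one boundary circle is {\em based} if it is joined by a path,
its {\em tether}, to a base point. Inclusions of based subsurfaces are required
to respect the tethers, and tethers of disjoint based subsurfaces meet only at
the base point. We put $h=h(m)=\lceil C\log 2m\rceil$, where $C$ is a large
absolute constant.

\begin{prop}\label{move}
Let $(W,K)$ be a block of index at most $m$. Let $W$ and $Z$ be disjoint based
subsurfaces, with $Z$ of genus at least $h$. Then some element of $N(W,K)$,
supported near $W$, $Z$ and their tethers, carries $W$ into $Z$.
\end{prop}

{\em Proof.} After an isotopy, $W$ and $Z$ touch along $\alpha_6=\mu_\emptyset$,
and one end of this segment is the base point. The curve $\alpha_4\cup\alpha_6$
equals $T_c^{\pm1}a_4$. By (\ref{detour}) there is an integer $k$ such that
$\alpha_4\cup\mu\in Ka_4$ whenever $w_\mu\zeta^k$ lies in $K'=\iota^{-1}(K)$. The
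index $m'$ of $K'$ in $\Pi$ is at most $m$.

Let $\Omega$ be the orbit of the subgroup $K'$ under $\Mod(Z)$, which is finite.
Put $U_\mu=\{K''\in\Omega:w_\mu\zeta^k\in K''\}$. Apply Proposition \ref{equi} to
the set of pairs $(K'',wK'')$ with $K''\in\Omega$ and $w\in\Pi$. The points
$x=(K'',K'')$ have density $1/m'$ in this set. The mean of
$\varphi_x(\zeta^{-k}x)$ over these points is the density $\delta$ of $U_\mu$ for
nonseparating $\mu$. So
$$\delta\geq1/m'-O(m'e^{-\eta h})\geq1/2m.$$
By Proposition \ref{recurrence} there is a fan $\beta_1,\dots,\beta_5$ in $Z$ with
$\bigcap U_{\beta_s}\neq\emptyset$. Moving the fan by $\Mod(Z)$, we may assume
that $K'$ lies in this intersection.

The ten paths $\alpha_1,\dots,\alpha_5,\beta_1,\dots,\beta_5$ form a fan. The group
$N(W,K)$ contains the twists about $a_1,\dots,a_4$ and about the five curves
$\alpha_4\cup\beta_s$. These correspond to a spanning tree of noncrossing
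chords, so $N(W,K)$ contains the lifts of all braids on ten strands. Join the
center of the disc to its boundary through the sector that faces the base point.
Some braid fixes this segment and takes the first five radii to the last five.
Its lift is the required element. \hfill$\Box$

\begin{prop}\label{index}
Let $Y$ have genus at least $3h$ and nonempty boundary. Let $(W,K)$ be a block of
index at most $m$ in $Y$, and let $\tau$ be a tether from $W$ to $\partial Y$.
Let $\Lambda$ be the normalizer of $K$ in $\Mod(Y-W-\tau)$. Then $\Lambda$
normalizes $N=N(W,K)$, and $M=N\Lambda$ has finite index in $\Mod(Y)$.
\end{prop}

{\em Proof.} The group $G=\Mod(Y-W-\tau)$ commutes with the $T_{a_i}$ and
normalizes $P_c(Y)$. So $\Lambda$ normalizes $N$. It has finite index in $G$,
because $P_c(Y)$ has only finitely many subgroups of given index.

Write $Y$ as a boundary connected sum of surfaces $Z_1,Z_2,Z_3$ of genus $h$ and
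a remainder, in this order. Base the $Z_i$ along the boundary, and arrange that
$W\subset Z_1$. We claim that for every $\gamma\in\Mod(Y)$ both $\gamma Z_1$ and
$\gamma Z_3$ contain an $N$-translate of $W$. By Proposition \ref{move}, if one
of them does, then so does the other. So the set of such $\gamma$ contains $1$
and is stable under right multiplication by the stabilizers of $Z_1$ and of
$Z_3$. These stabilizers generate $\Mod(Y)$, since each Humphries generator
misses $Z_1$ or $Z_3$. This proves the claim. The device of checking such a
statement on generators is taken from \cite{Putman1}.

Let $\gamma Z_1\supset uW$ with $u\in N$. By change of coordinates,
$u^{-1}\gamma Z_1$ lies in the $G$-orbit of $Z_1$. The stabilizer of $Z_1$ is
contained in $G\cdot\Mod(Z_1)$. Hence $\Mod(Y)=N\cdot G\cdot\Mod(Z_1)$, and there
are finitely many double cosets $M\gamma\Mod(Z_1)$. For each of them choose
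$u'\in N$ with $u'W\subset\gamma Z_3$. Then $\gamma\Mod(Z_1)\gamma^{-1}$ lies in
$u'Gu'^{-1}$, so it meets $M$ in a subgroup of finite index. Thus each double
coset is a finite union of cosets of $M$. \hfill$\Box$

\begin{dfn}
{\rm A subsurface $R$ with one boundary circle, disjoint from $W$, is {\em rich}
for the block $(W,K)$ if the image of the homomorphism $\iota$ attached to $R$
acts transitively on $P_c(Y)/K$. This does not depend on the path used to define
$\iota$.}
\end{dfn}

\begin{prop}\label{rich}
Let $Y_0$ be a surface with boundary, and let $(W,K)$ be a block of index at most
$m$ in $Y_0$. Suppose that $N=N(W,K)$ is normal in a subgroup $M$ of finite index
in $\Mod(Y_0)$. For a subsurface $Y$ let $Q(Y)$ be the image of $M\cap\Mod(Y)$ in
$M/N$. Let $R$ be rich and of genus at least $3h$, and let $Y_1$ be the union of
$W$, $R$ and a band between them. Then $Q(Y_1)$ has finite index in $M/N$.
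\end{prop}

{\em Proof.} We can pass from $Y_0$ to a neighborhood of $Y_1$ by cutting along
arcs. At each step $Y$ is replaced by $Y-\alpha$, where $\alpha$ has its ends on
$\partial Y$, misses $Y_1$, and does not separate $Y\setminus Y_1$. So it is
enough to show that $Q(Y-\alpha)$ has finite index in $Q(Y)$.

Choose a curve $a_0\subset Y\setminus R$ that is dual to $\alpha$ and to $c$ and
meets $\partial W$ twice. Let $\beta$ be the half of $a_0$ that runs from $e'$ to
$\alpha$. Define $\iota$ by a path in $Y$ from $e$ to $R$ that misses
$\alpha\cup\beta$. We have $a_0\in P_c(Y_0)a_4$, and $R$ is rich. So some element
of the image of $\iota$ takes $a_0$ to a curve $a\in Ka_4$. This element is
supported in $Y$, away from $\alpha\cup\beta$. Hence $a\subset Y$ is dual to
$\alpha$ and to $c$, and it contains $\beta$.

Put $\alpha'=T_a\alpha$. Since $T_a\in N$, we have $Q(Y-\alpha')=Q(Y-\alpha)$. The
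arc $\alpha'$ crosses $c$ once. Let $\tau$ be its half that begins at $e'$, and
$\tau'$ its half that begins at $e$. Then $\tau$ consists of $\beta$ and a half
of $\alpha$. It leaves $W$ only once, so it provides a tether for $W$.

Apply Proposition \ref{index} to $Y$, this tether, and the preimage of $K$ in
$P_c(Y)$. It shows that $Q(Y-W-\tau)$ has finite index in $Q(Y)$, and therefore
so does $Q(Y-c-\tau)$. By (\ref{split}),
$$\Mod(Y-c-\tau)=P\rtimes\Mod(Y-c-\tau-\tau').$$
The image of $P$ lies in $P_c(Y_0)$, so a subgroup of finite index in $P$ maps
into $N$. Hence $Q(Y-c-\tau-\tau')$ has finite index in $Q(Y)$, and it is
contained in $Q(Y-\alpha')$. \hfill$\Box$

\medskip
We now find a block inside $H$. Fix a copy of $W$ in $\Sigma$, and identify the
complement of a neighborhood of $a_4\cup c$ with $Z$, where $n=g-1$. We do it so
that all squares but the first, with collars removed, are disjoint from $W$. Fix
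three disjoint subsurfaces $R,R',R''$ of the form $Z_J$, with collars removed,
where $|J|=[n/10]$ and $1\notin J$.

\begin{prop}\label{seed}
Let $g$ be large and $\eps=\eps(H)\geq e^{-\eta g}$, with $\eta$ small enough.
Put $m=\lceil8\eps^{-5}\rceil$. Then, after $H$ is replaced by a conjugate, it
contains $T_{a_1},\dots,T_{a_4}$, the group $K=H\cap P_c(\Sigma)$ has index at
most $m$ in $P_c(\Sigma)$, and $R,R'$ are rich for $(W,K)$.
\end{prop}

{\em Proof.} Let $\Omega=\Gamma/H$. The hypothesis on $\eps$ makes the error terms
of Section 3 much smaller than $\eps^5/m$. Let $U_\mu$ be the fixed set of the
twist about $\mu\cup\mu_\emptyset$, and take the fan of Proposition
\ref{recurrence}. The paths $\beta_1,\dots,\beta_4,\mu_\emptyset$ form a fan, and
the twists about the curves $\beta_s\cup\mu_\emptyset$ generate the lifts of all
braids. In particular they generate the twists about a chain of four curves. All
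such chains in $\Sigma$ are equivalent. So the set $\Omega_0$ of common fixed
points of $T_{a_1},\dots,T_{a_4}$ has density at least $\eps^5/2$.

The homomorphism $\iota:\Pi\to P_c(\Sigma)$ is onto, and $\Pi\rtimes\Mod(Z)$ acts
on $\Omega$. The element $T_{a_1}T_{a_3}^{-1}$ pushes $e$ along a simple loop
that is parallel to $a_1$ and misses $a_4$. So it equals
$\iota(w_\mu\zeta^k)^{\pm1}$ for some integer $k$ and some nonseparating arc
$\mu$. The density of the set
$$\{x\in\Omega:\ w_\mu\zeta^kx=x,\ |\Pi x|>m\}$$
is the same for all nonseparating $\mu$. Averaging over $\mu=\mu_{S_J}$ and using
Proposition \ref{equi}, we see that it is at most $2/m\leq\eps^5/4$. So the
points of $\Omega_0$ with $|\Pi x|\leq m$ have density at least $\eps^5/4$.

If $|\Pi x|\leq m$ and the pushes through $R$ are not transitive on $\Pi x$, then
the maximum in Proposition \ref{equi}, for the interval of $R$, is at least
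$1/m$. Such points have density less than $\eps^5/8$, and the same holds for
$R'$. So some point $x$ has all the required properties, and we replace $H$ by
its stabilizer. \hfill$\Box$

\begin{prop}\label{twist}
{\bf Twist Theorem.} For large $g$ there is a normal subgroup
$\Gamma_0\subseteq\Gamma$ of finite index such that every subgroup $H$ of finite
index with $\eps(H)\geq e^{-\eta g}$ contains $[\Gamma_0,\Gamma_0]$.
\end{prop}

{\em Proof.} Conjugate $H$ as in Proposition \ref{seed}. If $\eta$ is small, then
$3h(m)\leq[n/10]$. Let $Y_0$ be $\Sigma$ minus a disc that misses $W,R,R',R''$,
and replace $H$ and $K$ by their preimages in $\Mod(Y_0)$ and $P_c(Y_0)$. Then
$H\supseteq N=N(W,K)$. By Proposition \ref{index}, $N$ is normal in a subgroup
$M$ of finite index.

By Proposition \ref{move} there is $u\in N$, supported away from $R'$, with
$uW\subset R''$. Then $R'=uR'$ is rich for the block $(uW,uKu^{-1})$, whose group
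is again $N$. Join $W$ to $R$ and $uW$ to $R'$ by bands so as to get disjoint
subsurfaces $Y_1$ and $Y_2$. The groups $Q(Y_1)$ and $Q(Y_2)$ commute, and both
have finite index in $M/N$ by Proposition \ref{rich}. So their intersection is
an abelian subgroup of finite index. Its preimage $M_K$ has finite index in
$\Mod(Y_0)$, and $[M_K,M_K]\subseteq N\subseteq H$.

The construction of $M_K$ uses only $K$, and there are finitely many
possibilities for $K$. Let $\Gamma_0$ be the intersection of all conjugates of
the images of the groups $M_K$ in $\Gamma$. \hfill$\Box$

\begin{rem}\label{sharp}
{\rm The stabilizer of a nonzero class $\chi\in H^1(\Sigma,\ZZ/2)$ acts, up to
sign, on the anti-invariant homology of the double covering. The image has
finite index in ${\rm PSp}(2g-2,\ZZ)$, see \cite{Looijenga}. A curve Poincar\'e
dual to $\chi$ lifts to two homologous curves, so its twist acts trivially. The
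kernels $H_\ell$ of the reductions modulo primes $\ell$ therefore have
$\eps(H_\ell)>4^{-g}$, and they do not all contain one group
$[\Gamma_0,\Gamma_0]$. So the exponential rate cannot be improved.

If some $H$ maps onto $\ZZ$, then all twists of $H$ lie in the kernel
\cite{Putman2}, and infinitely many subgroups have the same $\eps$. So one cannot
replace $[\Gamma_0,\Gamma_0]$ by $\Gamma_0$ in the Twist Theorem without proving
Ivanov's conjecture for these groups $H$.}
\end{rem}

\section{Singularities of $X_H$}

Put $b=2g+4$ and $d=b-3$. Let $B=\sum B_I$ be the boundary of $\Mbar_{0,b}$,
where $2\leq|I|\leq b/2$ and each divisor is counted once. Consider the
unramified covering of $M_{0,b}$ that parametrizes connected simple triple
coverings of $\PP^1$ with ordered branch points and a level $H$ structure. Let
$\pi:V\to\Mbar_{0,b}$ be the normalization in this covering. The symmetric group
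$S_b$ permutes the components of $V$ transitively, and $V/S_b$ is birational to
$X_H$. Admissible coverings \cite{HM} give a morphism $V\to\Mbar_g$.

Locally $\pi$ is dominated by a Kummer covering. So $V$ is $\QQ$-factorial, and
$\pi^*B_I$ is a sum of disjoint Cartier divisors $D$ with irreducible supports.
We call these divisors, with their multiplicities, {\em boundary components},
and put $|D|=|I|$. Near a general point of $D$ the branch points of $I$ lie in a
small disc. We choose generators of the fundamental group adapted to this disc,
so that each branch point is labeled by a transposition in $S_3$.

\begin{dfn}
{\rm Let $|D|\leq3$. We call $D$ {\em special} if the transpositions outside $I$
are all equal. We call it {\em plain} if it is not special and the
transpositions inside $I$ are all equal. If $D$ is plain and $|D|=2$, the half
twist of the two points lifts to a nonseparating Dehn twist. We call $D$
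{\em bad} if it is special, or if it is plain, $|D|=2$, and this twist fixes the
level structure. Put
$$\rho(D)=\left\{\begin{array}{ll}
2&\mbox{if $D$ is bad,}\\
|D|-1&\mbox{if $D$ is plain and not bad,}\\
2(|D|-1)/3&\mbox{for all other $D$ with $|D|\leq8$,}\\
(|D|-1)/4&\mbox{if $|D|\geq9$,}
\end{array}\right.$$
and $\Theta=\pi^*(K_{\Mbar_{0,b}}+B)-\sum_D\rho(D)D$.}
\end{dfn}

\begin{prop}\label{sing}
If $b\geq144$ and $\Theta$ is big, then $X_H$ is of general type.
\end{prop}

{\em Proof.} The $S_b$-invariant sections of $k\Theta$ are rational $k$-canonical
forms on $X_H$. For divisible $k$ their number grows like $k^d$. We must show
that they are regular along every divisorial valuation $v$ of $X_H$.

Extend $v$ to a component of $V$, with ramification index $r$, so that it takes
values in $\frac1r\ZZ$. The inertia group is generated by an element
$\sigma\in S_b$ that multiplies a uniformizer by $e^{2\pi i/r}$ to first order.
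For a rational $d$-form $\omega$ on $V$ put $\ell(\omega)=(1+{\rm ord}\,\omega)/r$.
The order on $X_H$ of an invariant form $F\omega^k$ is $v(F)+k\ell(\omega)-k$.
Let $z$ be a general point of the center of $v$ on $\Mbar_{0,b}$, and let
$\omega_0$ generate $K_{\Mbar_{0,b}}+B$ at $z$. Then $\ell(\omega_0)\geq0$, and it
suffices to show that
$$T:=\ell(\omega_0)+\sum_D\rho(D)v(D)\geq1.$$
We compare $T$ with $A=\ell(\omega_0)+\sum_D(|D|-1)v(D)$. Since $T\geq A/4$, we
may assume that $A<4$.

The stable curve at $z$ has a component, the {\em root}, such that each branch
attached to it carries at most $b/2$ marked points. Contracting the branches
maps a neighborhood of $z$ birationally to the smooth space of configurations
$(x_1,\dots,x_b)$ in $\PP^1$, with at least three distinct points, modulo
${\rm PGL}(2)$. The discrepancy of $B_I$ is $|I|-2$. So for local coordinates
$y_1,\dots,y_d$ on that space
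\begin{equation}\label{age}
A=\ell(dy_1\wedge\dots\wedge dy_d)\geq\sum_iv(y_i),\qquad A>0.
\end{equation}
If $\sigma$ preserves the root, we choose the $y_i$ to be eigenvectors. An
eigenvalue $e^{2\pi i\theta}$ gives $v(y_i)\equiv\theta$ modulo $\ZZ$. We call
$\theta\in[0,1)$ its angle.

{\em Case 1.} $\sigma$ preserves the root and acts on it with order $r'\geq2$.
The tangent space is $(\bigoplus_iT_{x_i}\PP^1)/{\mathfrak{sl}}_2$. Let $s$ be the
number of indices moved by $\sigma$. The root has at least three special points,
so $s\geq r'$. A cycle of length $l\geq2$ contributes at least $(l-1)/2\geq l/4$
to the sum of the angles. A fixed index contributes at least $1/r'\geq1/s$. So
$A\geq s/4+(b-s)/s-3\geq\sqrt b-4\geq8$, contrary to our assumption.

{\em Case 2.} $\sigma$ acts trivially on the root. Call the sets of marked points
on the branches {\em clusters}, so that $\sigma$ permutes each cluster. Normalize
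the coordinate on $\PP^1$ by fixing three points among the barycenters of the
clusters and the remaining marked points. For a cluster $I$, the differences
$x_i-x_j$ span a real representation of dimension $|I|-1$, on which $v$ is
positive. Pairing conjugate eigenvalues in (\ref{age}), we get
\begin{equation}\label{cluster}
A\geq\frac12\sum_{{\rm clusters}\ I}(|I|-1).
\end{equation}
Also $2A\in\ZZ$, because $\sigma$ changes $dy_1\wedge\dots\wedge dy_d$ at most by a
sign.

{\em Case 3.} $\sigma$ does not preserve the root. Then there is a branch with
$b/2$ points, and $\sigma^2$ preserves the root. The first two cases, applied to
$\sigma^2$, give $2A\geq8$. This is again excluded.

So we are in Case 2, and all clusters have at most $8$ points. Then $T\geq2A/3$,
and only $A=1/2$ and $A=1$ remain. By (\ref{cluster}) the clusters are at most
two pairs, or one triple. Take a small disc that crosses the divisor of $v$
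transversally at a general point, on a model of $X_H$. As we go around its
center, the branch points trace a braid. This braid fixes the triple covering up
to isomorphism, and it fixes the level structure.

Suppose that the clusters are pairs. The braid is a product of their half twists
with positive exponents $2v(B_I)$, whose sum is at most $2A\leq2$. On a pair of
distinct transpositions such a braid acts as conjugation by a $3$-cycle, while
it fixes the transpositions outside the clusters. This would change the
covering. So the components $D$ with $v(D)>0$ are plain or special, and
$T\geq A$. If $A=1/2$, then $\sigma\neq1$, there is exactly one pair, and the
braid is its half twist. Then $D$ is bad, and $T\geq2v(D)=1$.

Suppose that there is a triple. Then $A=1$. By (\ref{age}), $\sigma$ is a
$3$-cycle, and $v$ takes the values $1/3$ and $2/3$ on its two eigenvectors. So
the braid rotates the three points through one third of a turn. If $D$ is not
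special, the transpositions outside the triple generate $S_3$, and the braid must
fix the three inner transpositions exactly. This forces them to be equal. So $D$
is plain or special, $\rho(D)=2$, and $T=A=1$. \hfill$\Box$

\section{Finiteness Theorem}

Let $\psi$ be the sum of the $b$ cotangent classes on $\Mbar_{0,b}$. Each of them
is base point free. Let $\lambda$ and $\delta$ be the Hodge class and the
boundary class of $\Mbar_g$. We use the same letters for the pullbacks to $V$.
With $j=|D|$, the standard relations on $\Mbar_{0,b}$ give
$$\pi^*(K_{\Mbar_{0,b}}+B)\equiv\sum_D\Big(j-1-\frac{j(j-1)}{b-1}\Big)D,\qquad
\psi\equiv\sum_D\frac{j(b-j)}{b-1}D.$$
We need two further known results. By \cite{KKZ,GK},
$$\lambda\equiv\sum_D\Big(\frac{j(b-j)}{8(b-1)}-\theta_D\Big)D,$$
where $\theta_D=0$, $1/8$ or $2/9$ according as the monodromy around the node has
order $1$, $2$ or $3$. By Deopurkar and Patel \cite{DP}, curves that sweep out the
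closure of the trigonal locus in $\Mbar_g$ have slope $\delta/\lambda$ at most
$7+6/g$ for even $g$, and at most $7+20/(3g+1)$ for odd $g$.

Let $E$ be the sum of the bad boundary components, and put $t=20000$.

\begin{prop}\label{compare}
If $g$ is large and $\psi-tE$ is big, then $\Theta$ is big.
\end{prop}

{\em Proof.} The class $\lambda$ is big on $V$. By \cite{DP} and the duality
between pseudoeffective divisors and movable curves \cite{BDPP}, the class
$\frac{15}2\lambda-\delta$ is big. Let $F_0$ be an effective $\QQ$-divisor in it.

A plain component $D$ with $|D|=3$ parametrizes curves with an elliptic tail. It
is swept out by curves $C$ along which only the tail varies. If $C$ has degree
$k$ over $\Mbar_{0,4}$, then its $j$-map has degree $6k$, and
$$D\cdot C=-k,\qquad\lambda\cdot C=k/2,\qquad\delta\cdot C=6k-k/2.$$
Thus $F_0\cdot C=-7k/4$, so $F_0\geq\frac74D$. Subtracting $\frac74D$ for all such
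$D$, we get an effective divisor $F$.

The pullback of $\delta$ is an effective combination of boundary components. Its
coefficient is $2$ on plain components with $|D|=2$, and $1/2$ on plain components
with $|D|=3$. Hence $F\equiv\sum F_DD$, where $F_D\leq|D|$ for all $D$. On the two
kinds of plain components, $F_D\leq\frac{15}8-2$ and
$F_D\leq\frac{15}8-\frac12-\frac74$. Both bounds are at most $-1/8$.

Now express $\Theta-10^{-2}F-10^{-4}\psi$ through the boundary components. The
coefficient of $D$ is at least
$$j-1-\rho(D)-\frac{j(j-1)}{b-1}-10^{-2}F_D-10^{-4}j.$$
If $D$ is plain and not bad, this is at least $1/800-3\cdot10^{-4}-6/(b-1)$. If
$D$ is neither plain nor bad and $j\leq8$, it is at least
$(j-1)(1/3-8/(b-1))-j/99$. If $j\geq9$, it is at least $(j-1)/5-j/99$, because
$j\leq b/2$. All these numbers are positive for large $b$. If $D$ is bad, the
coefficient is at least $-2$. So $\Theta-10^{-4}(\psi-tE)$ is numerically
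equivalent to an effective divisor. \hfill$\Box$

\begin{prop}\label{count}
There is an absolute constant $\eta'>0$ such that $X_H$ is of general type
whenever $g$ is large and $\eps(H)\leq\eta'/g$.
\end{prop}

{\em Proof.} By Propositions \ref{sing} and \ref{compare} we have to show that
$\psi-tE$ is big. Fix $I$ with $|I|\leq3$. There are $3^{b-1}-3$ sequences of $b$
transpositions that generate $S_3$ and have product one, and at most $81$ of them
are constant outside $I$. So the bad components over $B_I$ have total degree at
most $\eps_1\deg\pi$, where $\eps_1=\eps(H)+3^{6-b}$.

The conormal bundle $\nu_I$ of $B_I$ is the sum of the two cotangent classes at
the node, so it is base point free. The components over $B_I$ are disjoint, so
${\cal O}_D(-D)=\pi^*\nu_I$. Vanishing on $ktD$ therefore imposes at most
$$\sum_{i<kt}h^0(D,k\psi+i\nu_I)\leq kt\,h^0\big(D,k(\psi+t\nu_I)\big)$$
conditions on the sections of $k\psi$. Asymptotic Riemann--Roch for nef classes
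gives
\begin{equation}\label{sections}
h^0\big(V,k(\psi-tE)\big)\geq\frac{k^d\deg\pi}{d!}
\Big(\psi^d-\eps_1td\sum_{|I|\leq3}(\psi+t\nu_I)^{d-1}B_I\Big)-o(k^d),
\end{equation}
where the intersection numbers are taken on $\Mbar_{0,b}$.

Put $\Phi(x)=\sum_ix^i/i!^2$. Top products of cotangent classes in genus zero are
multinomial coefficients. So on $\Mbar_{0,l+3}$ the number $(\sum c_i\psi_i)^l$
equals $l!^2$ times the coefficient of $x^l$ in $\prod\Phi(c_ix)$. Let $u_l$ be
the coefficient of $x^l$ in $\Phi(x)^b$. Then $\psi^d=d!^2u_d$.

We have $u_{l-1}\leq8u_l$ for $l\leq b$. Indeed, among $b$ nonnegative integers
$i_1,\dots,i_b$ with sum $l-1$, at least $b/2$ are at most one. Raising one of
these by one divides $\prod i_s!^{-2}$ by at most $4$, and each sequence with sum
$l$ arises in this way at most $b$ times.

Since $B_I=\Mbar_{0,b-|I|+1}\times\Mbar_{0,|I|+1}$, we conclude that
$$(\psi+t\nu_I)^{d-1}B_I\leq\left\{\begin{array}{ll}
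8\,(d-1)!^2\,\Phi(8t)u_d,&|I|=2,\\[2pt]
64\,(d-1)(3+t)(d-2)!^2\,\Phi(8t)u_d,&|I|=3.
\end{array}\right.$$
These numbers are $O(d^{-|I|})\psi^d$. So the bracket in (\ref{sections}) is at
least $(1-O(\eps_1g))\psi^d$, which is positive if $\eta'$ is small and $g$ is
large. Then $\psi-tE$ is big on one component of $V$, and by symmetry on all of
them. \hfill$\Box$

\begin{prop}\label{final}
{\bf Finiteness Theorem.} For every sufficiently large $g$ there is a normal
subgroup $\Gamma_0\subseteq\Gamma$ of finite index such that $X_H$ is of general
type for every subgroup $H$ of finite index that does not contain
$[\Gamma_0,\Gamma_0]$.
\end{prop}

{\em Proof.} If $X_H$ is not of general type, then
$\eps(H)>\eta'/g\geq e^{-\eta g}$ by Proposition \ref{count}, and Proposition
\ref{twist} applies. \hfill$\Box$

\medskip
The consequences stated in the introduction follow. For an exceptional $H$, the
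image of $\Gamma_0$ in the monodromy group of $\Gamma/H$ is an abelian normal
subgroup. If this image is trivial, then $H\supseteq\Gamma_0$. If $H$ contains the
Torelli group, we use the fact that subgroups of finite index in
${\rm Sp}(2g,\ZZ)$ have finite abelianization. If $\Gamma_0$ has finite
abelianization, then $[\Gamma_0,\Gamma_0]$ has finite index. In each of these
cases only finitely many $H$ are possible.

\begin{thebibliography}{99}

\bibitem{BE} I. Berstein, A. Edmonds, {\em On the construction of branched
coverings of low-dimensional manifolds}, Trans. Amer. Math. Soc., 1979, v.247.

\bibitem{Borisov} L. Borisov, {\em A finiteness theorem for subgroups of
${\rm Sp}(4,\ZZ)$}, arXiv preprint, October 1995.

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, {\em The
pseudo-effective cone of a compact K\"ahler manifold and varieties of negative
Kodaira dimension}, J. Algebraic Geom., 2013, v.22.

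\bibitem{Brunebarbe} Y. Brunebarbe, {\em Increasing hyperbolicity of varieties
supporting a variation of Hodge structures with level structures},
arXiv:2007.12965.

\bibitem{DP} A. Deopurkar, A. Patel, {\em Sharp slope bounds for sweeping
families of trigonal curves}, Math. Res. Lett., 2013, v.20.

\bibitem{DT} N. Dunfield, W. Thurston, {\em Finite covers of random
3-manifolds}, Invent. Math., 2006, v.166.

\bibitem{EH} D. Eisenbud, J. Harris, {\em The Kodaira dimension of the moduli
space of curves of genus $\geq23$}, Invent. Math., 1987, v.90.

\bibitem{FM} B. Farb, D. Margalit, {\em A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{FMu} G. Farkas, S. Mullane, {\em On the Kodaira dimension of Hurwitz
spaces}, arXiv:2101.12264.

\bibitem{GK} G. van der Geer, A. Kouvidakis, {\em The Hodge bundle on Hurwitz
spaces}, arXiv:1010.3335.

\bibitem{HM} J. Harris, D. Mumford, {\em On the Kodaira dimension of the moduli
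space of curves}, Invent. Math., 1982, v.67.

\bibitem{Hilden} H. Hilden, {\em Three-fold branched coverings of $S^3$}, Amer.
J. Math., 1976, v.98.

\bibitem{Holden} A. Holden, {\em Virtual abelianizations of mapping class groups
via handlebody groups}, arXiv:2612.34845.

\bibitem{HJ} S. Humphries, D. Johnson, {\em A generalization of winding number
functions on surfaces}, Proc. London Math. Soc., 1989, v.58.

\bibitem{KKZ} A. Kokotov, D. Korotkin, P. Zograf, {\em Isomonodromic tau
function on the space of admissible covers}, arXiv:0912.3909.

\bibitem{Looijenga} E. Looijenga, {\em Prym representations of mapping class
groups}, Geom. Dedicata, 1997, v.64.

\bibitem{Ma1} S. Ma, {\em The rationality of the moduli spaces of trigonal
curves}, Int. Math. Res. Not., 2015.

\bibitem{Ma2} S. Ma, {\em On the Kodaira dimension of orthogonal modular
varieties}, Invent. Math., 2018, v.212.

\bibitem{Putman1} A. Putman, {\em A note on the connectivity of certain complexes
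associated to surfaces}, Enseign. Math., 2008, v.54.

\bibitem{Putman2} A. Putman, {\em A note on the abelianizations of finite-index
subgroups of the mapping class group}, Proc. Amer. Math. Soc., 2010, v.138.

\bibitem{Salter} N. Salter, {\em Monodromy and vanishing cycles in toric
surfaces}, arXiv:1710.08042.

\bibitem{Tai} Y.-S. Tai, {\em On the Kodaira dimension of the moduli space of
abelian varieties}, Invent. Math., 1982, v.68.

\bibitem{Thompson} J.G. Thompson, {\em A finiteness theorem for subgroups of
${\rm PSL}(2,{\bf R})$ which are commensurable with ${\rm PSL}(2,\ZZ)$}, Proc.
Symp. Pure Math., 1980, v.37.

\bibitem{Yang} Yang, {\em A complete classification of Kazhdan's property (T) and
virtual first Betti numbers for mapping class groups}, preprint, 2026,
Hexagon:2612.01223v1, as cited in arXiv:2612.44444.

\end{thebibliography}
\end{document}
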